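\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Computing the Degree of Irrationality of a Product of Two General Curves}
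\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a very general pair of complex curves $C,D$ of genera $g\geq 2$ and $h\geq \exp(cg^4)$, where $c$ is an absolute constant, we prove that $\irr(C\times D)=\gon(C)\gon(D)$. Moreover, every rational map $C\times D\dashrightarrow\PP^2$ of minimal degree factors through $\PP^1\times D$ or through $C\times\PP^1$.
\end{abstract}

\section{Introduction}

The degree of irrationality $\irr(X)$ of a complex projective variety $X$ is the least degree of a dominant rational map $X\dashrightarrow\PP^{\dim X}$. For a curve it is the gonality, whose general value is given by Brill--Noether theory. In higher dimension few exact values are known (see \cite{BDELU}, \cite{primer}). In this paper we consider the product of two curves.

Multiplying two pencils of minimal degree gives
\[
\irr(C\times D)\leq\gon(C)\gon(D).
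\]
The survey of Chen and Martin \cite{primer} records the expectation that equality holds when $C$ and $D$ are non-rational and general in moduli. The closest result is due to the same authors \cite{CM}. They prove equality for two hyperelliptic curves and, under a genericity assumption, for curves whose genus is large compared with their gonality. Symmetric squares are treated in a similar regime in \cite{IMZ}. Equality also holds for a hyperelliptic curve times an elliptic curve \cite{LZ}, but it fails for two elliptic curves (see \cite{HJY}, \cite{Lee}). Lazarsfeld and Martin \cite{LM} study the related question of the least gonality of a curve dominating both $C$ and $D$.

A general curve of large genus lies outside all these cases, because its gonality is about half its genus. The usual Cayley--Bacharach argument then gives bounds that are only linear in the genera, whereas the expected answer is about a quarter of their product. The problem is the following.

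\medskip
\noindent\underline{\sf Problem statement}
\begin{itemize}
\item Given a very general pair of curves $C,D$ of genera $g,h$.
\item Decide whether $\irr(C\times D)=\gon(C)\gon(D)$, and describe the maps of minimal degree.
\end{itemize}

The maps that have to be excluded are of the following kind.

\begin{definition}
A dominant rational map $C\times D\dashrightarrow\PP^2$ is {\sf transversal} if its general fibre projects injectively both to $C$ and to $D$.
\end{definition}

For every $g\geq2$, we solve the problem for all but finitely many $h$. More precisely (see Theorem \ref{th-main}), there is an absolute constant $c$ such that, for $h\geq\exp(cg^4)$, no transversal map has minimal degree and
\[
\irr(C\times D)=\left\lfloor\frac{g+3}{2}\right\rfloor\left\lfloor\frac{h+3}{2}\right\rfloor .
\]
We do not settle the case $g=1$, nor the range where $g$ and $h$ are comparable.

The method is as follows. A fibre of a transversal map of degree $d$ defines a vector bundle on $D$ of rank $g$ and degree $d$. Varying $D$ in moduli forces this bundle to have a subbundle of slope almost $h$. Varying $C$ produces sections of a quotient, and hence a map from $D$ to a Grassmannian whose differential has rank about $g/2$. Each unit of that rank costs about $h/2$ in degree, and the contributions add up to more than $\gon(C)\gon(D)$.

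Several ingredients are borrowed. The use of traces of forms goes back to Mumford \cite{Mu}, and the study of maps that deform with a general curve to Arbarello and Cornalba \cite{AC}. Both curves are also varied in \cite{LM}. Reading a vanishing obstruction on a Harder--Narasimhan filtration is an idea used by Landesman and Litt \cite{LL}. We combine it with an injectivity radius estimate in the manner of DeGeorge and Wallach \cite{DW}.

The paper is organized as follows. Section \ref{sec-not} fixes the notation and the assumptions, and deals with the non-transversal maps. Section \ref{sec-slope} proves the slope criterion and a degree inequality. Sections \ref{sec-D} and \ref{sec-C} treat the variation of $D$ and of $C$, respectively. Section \ref{sec-main} proves the main theorem and gives an example.

\section{Notation, general assumptions and strategy}\label{sec-not}

We work over $\C$. Curves are smooth, projective and connected, unless they are described as images. The curves $C$ and $D$ have genera $g\geq2$ and $h$, and their Kuranishi families are $\cC\to S$ and $\cD\to T$. We put
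\[
V=H^0(C,K_C),\qquad \F=\C(D),\qquad k=\lceil g/2\rceil+1,\qquad h'=\Big(1-\frac1{4g^2}\Big)h .
\]
Note that $k\leq g$. We will use that a curve dominating $D$ has gonality at least $\gon(D)$.

A subbundle is a saturated subsheaf. The {\sf slopes} of a vector bundle $\cM$ on $D$ are those of its Harder--Narasimhan filtration, counted with multiplicity. We denote by $\cM_{\geq\alpha}$ the step of the filtration formed by the pieces of slope at least $\alpha$. A bundle with all slopes $\geq\alpha$ can only map into $\cM_{\geq\alpha}$. Minimal slopes are additive under tensor product (see \cite[Theorem 3.1.4]{HL}).

\begin{lemma}\label{lem-sys}
Let $\ell$ be the length of the shortest closed geodesic of the hyperbolic metric of $D$. If $\cM$ is stable of slope $\mu\leq h-1$, then
\[
h^0(\cM)\leq\frac{(h-1)\rk\cM}{2\log\cosh(\ell/4)} .
\]
\end{lemma}

\begin{proof}
By the Narasimhan--Seshadri theorem \cite{Do}, $\cM$ has a Hermitian metric whose curvature is a constant scalar multiple of the hyperbolic area form $dA$. The open disc of radius $\ell/2$ about any $p\in D$ is embedded. We identify it with $\{|w|<\tanh(\ell/4)\}$, where $dA$ is $4(1-|w|^2)^{-2}$ times Lebesgue measure. On this disc $\cM$ has a holomorphic frame in which the metric is $(1-|w|^2)^a$ times the identity, with $a=\mu/(h-1)\leq1$. The mean value inequality on circles gives, for every holomorphic section $v$,
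\[
\|v\|_{L^2}^2\geq|v(p)|^2\int_{|w|<\tanh(\ell/4)}(1-|w|^2)\,dA=8\pi\log\cosh(\ell/4)\,|v(p)|^2 .
\]
Thus an orthonormal basis $\{v_j\}$ of $H^0(\cM)$ satisfies
\[
\sum_j|v_j(p)|^2\leq\frac{\rk\cM}{8\pi\log\cosh(\ell/4)} .
\]
Now integrate over $D$, whose area is $4\pi(h-1)$.
\end{proof}

\begin{center}{\sf General assumptions}\end{center}

In the rest of the paper we assume that $h\geq16g^2$ and that the following conditions hold.
\begin{itemize}
\item[(A1)] $\gon(C)=k$ and $\gon(D)=\lceil h/2\rceil+1$. Every line bundle $A$ on $C$ satisfies $h^0(A)h^1(A)\leq g$.
\item[(A2)] The Jacobians of $C$ and $D$ are simple. Since $g\neq h$, there is no nonzero homomorphism between them.
\item[(A3)] Every curve with non-constant morphisms to $C$ and $D$ extends, near the origin of $S\times T$, to a smooth family of curves with morphisms to $\cC$ and $\cD$. Every morphism from $D$ to a Grassmannian extends to a neighbourhood of $D$ in $\cD$.
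\item[(A4)] Every bundle on $D$ of rank at most $g^2$ with all slopes $\leq h-1$ satisfies $h^0\leq h/(8g^2)$.
\end{itemize}
In particular, $h'$ and $\gon(D)$ are both at least $h/2$, which exceeds $2g-2$.

\begin{lemma}\label{lem-general}
There is an absolute constant $c$ such that, if $h\geq\exp(cg^4)$, a very general pair $(C,D)$ satisfies the general assumptions.
\end{lemma}

\begin{proof}
(A1) is the Brill--Noether theorem \cite[Chapter V]{ACGH}. (A2) holds because the Jacobian of a very general curve has endomorphism ring $\mathbb Z$ (see \cite{Ko}).

For (A3), let $M$ be a smooth variety, \'etale over the moduli stack of pairs. The objects in question are parametrized by countably many $M$-schemes of finite type, obtained from Hilbert schemes. By generic smoothness and Noetherian induction, each of these is a finite union of locally closed subvarieties that are either smooth over $M$ or not dominant. Take a point of $M$ outside the images of the non-dominant ones. Every object over it lies on a subvariety that is smooth over $M$, and a local analytic section gives the extension.

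For (A4), we use the following result of \cite{LP} and \cite{KS}. There is $c_1>0$ such that, for every large $h$, some closed hyperbolic surface of genus $h$ has $\ell\geq c_1\log h$. For a suitable $c$, the curves with $\ell>16g^4+4$ therefore form a non-empty Euclidean open set in moduli. By Lemma \ref{lem-sys}, on these curves every stable bundle $\cM$ of slope $\leq h-1$ has $h^0(\cM)\leq h\rk\cM/(8g^4)$. For fixed rank and degree, the curves carrying a stable bundle that violates this bound form a constructible set. This set misses a Euclidean open set, so it is not Zariski dense. Hence the bound holds on a very general $D$, and (A4) follows by filtering a bundle with stable quotients.
\end{proof}

\begin{lemma}\label{lem-split}
Let $\varphi:C\times D\dashrightarrow\PP^2$ be dominant and not transversal. Then $\deg\varphi\geq\gon(C)\gon(D)$. Moreover, $\varphi$ factors through a rational map $C\times D\dashrightarrow\PP^1\times D$ over $D$, or through a rational map $C\times D\dashrightarrow C\times\PP^1$ over $C$.
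\end{lemma}

\begin{proof}
Say that the general fibre does not inject into $D$; the other case is symmetric. Let $X\subset\PP^2\times D$ be the closure of the image of $(\varphi,\mathrm{pr}_D)$. Then $C\times D\dashrightarrow X$ has degree $e>1$. So $C$ maps with degree $e$ onto the normalization of a general fibre of $X\to D$. This normalization has genus less than $g$, and by (A2) it is rational. Hence $e\geq\gon(C)$ and, by Tsen's theorem, $X$ is birational to $\PP^1\times D$ over $D$. Finally, the preimage of a general line in $X$ dominates $D$, so $X\to\PP^2$ has degree at least $\gon(D)$.
\end{proof}

\begin{center}{\sf Strategy}\end{center}

It remains to bound from below the degree $d$ of a transversal map. We restrict the map to the preimage of a general line and proceed in three steps.
\begin{enumerate}
\item We attach to a fibre a subsheaf $\cE\subset V\otimes\cO_D$ of degree $-d$. Varying $D$, we find a subbundle $\cL\subset\cE$ of degree at least $h'-d$.
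\item Varying $C$, we construct rational functions on $D$ that depend linearly on $\omega\in V$, and we bound the rank of their derivatives from below.
\item Using these functions, we embed a subbundle of $\cL$ in a trivial bundle and apply the degree inequality of Section \ref{sec-slope}.
\end{enumerate}

\section{The slope criterion}\label{sec-slope}

In this section we show that a morphism $T_D\to\cM$ that deforms with $D$ takes values in the part of $\cM$ of slope almost $h$.

The extension class of the cotangent sequence
\[
0\to T_0^*T\otimes\cO_D\to\Omega_{\cD}|_D\to K_D\to0
\]
is the Kodaira--Spencer isomorphism. Therefore a section $\sigma$ of $\cM\otimes K_D$, seen as a morphism $T_D\to\cM$, lifts to $\cM\otimes\Omega_\cD|_D$ if and only if it induces the zero map $H^1(T_D)\to H^1(\cM)$. In that case we say that $\sigma$ is {\sf unobstructed}.

\begin{theorem}\label{th-slope} {\sf (The slope criterion)}
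If $\rk\cM\leq g^2$ and $\sigma:T_D\to\cM$ is unobstructed, then $\sigma$ takes values in $\cM_{\geq h'}$.
\end{theorem}

\begin{proof}
Let $\cM'=\cM/\cM_{\geq h'}$, and suppose that the induced morphism $\sigma':T_D\to\cM'$ is nonzero. It is also unobstructed. Let $P$ be a sum of $j=\lfloor h/(4g^2)\rfloor-1$ distinct points at which $\sigma'$ does not vanish. Then $\sigma'$ embeds $H^0(T_D(P)|_P)$ in $H^0(\cM'(P)|_P)$. The image is killed by the connecting map to $H^1(\cM')$, because the composition factors through $H^1(T_D)$. Hence
\[
h^0(\cM'(P))\geq j>\frac{h}{4g^2}-2\geq\frac h{8g^2}.
\]
On the other hand, all slopes of $\cM'(P)$ are less than $h'+j\leq h-1$. This contradicts (A4).
\end{proof}

Let $W$ be a vector space of dimension $g$, let $\cP\subset W\otimes\cO_D$ be a subbundle of rank $r\geq1$, and let $\cQ$ be the quotient. Differentiating local sections of $\cP$ gives the second fundamental form
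\[
\sigma:T_D\to\mathcal Hom(\cP,\cQ).
\]
It is the differential of the morphism from $D$ to the Grassmannian defined by $\cP$. Let $m$ be the dimension of the kernel of $\sigma:\cP\to\cQ$ at the generic point.

\begin{corollary}\label{cor-degree} {\sf (The degree inequality)}
If $\cP$ contains no nonzero constant section, then
\[
-2\deg\cP\geq(r-m)h'+\frac{mh}{2g}.
\]
\end{corollary}

\begin{proof}
By (A3) the morphism to the Grassmannian extends to $\cD$, and the differential of the extension lifts $\sigma$. So $\sigma$ is unobstructed, and it takes values in $\mathcal Hom(\cP,\cQ)_{\geq h'}$ by Theorem \ref{th-slope}. Since minimal slopes are additive, $\sigma$ sends $\cP_{\geq-\beta}$ into $\cQ_{\geq h'-\beta}$ for every real $\beta$. Thus
\[
\nu(\beta):=\rk(\cP/\cP_{\geq-\beta})+\rk\cQ_{\geq h'-\beta}\ \geq\ r-m .
\]

A nonzero subbundle of $\cP$ is not constant. So the dual of its determinant has at least two sections, and the subbundle has degree at most $-\gon(D)\leq-h/2$. Hence all slopes of $\cP$ are at most $-h/(2g)$, and $\nu(\beta)\geq r$ for $0\leq\beta<h/(2g)$. It follows that
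\[
\int_0^{h'}\nu(\beta)\,d\beta\geq(r-m)h'+\frac{mh}{2g}.
\]
The slopes of $\cP$ are negative and those of $\cQ$ are non-negative. Therefore the integrals of the two summands of $\nu$ are at most $-\deg\cP$ and $\deg\cQ=-\deg\cP$, respectively.
\end{proof}

\section{Varying the curve $D$}\label{sec-D}

In this section and the next one we fix a curve $\Gamma$, non-constant morphisms $x:\Gamma\to C$ and $y:\Gamma\to D$, and a rational function $\tau$ on $\Gamma$ of degree $d$. We assume that a general fibre of $\tau$ maps injectively to $C$ and to $D$. Note that $d\geq\gon(D)>2g-2$.

After replacing $\tau$ by $1/(\tau-t)$ for a general $t$, we may assume that:
\begin{itemize}
\item the poles $z_1,\dots,z_d$ of $\tau$ are simple, and $x$ is unramified at them;
\item the points $x_a=x(z_a)$ are pairwise distinct;
\item the points $y_a=y(z_a)$ are pairwise distinct and are not branch points of $y$.
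\end{itemize}
Let $Y=\{y_1,\dots,y_d\}$. We fix a nonzero tangent vector at each $x_a$, so that $\omega(x_a)$ is a number for $\omega\in V$. We also fix a rational vector field $\partial$ on $D$ that is regular and nonzero at the points of $Y$. It acts on $\F$ and on $V\otimes\F$.

Let $\cE\subset V\otimes\cO_D$ be the subsheaf of sections whose value at $y_a$ is a form vanishing at $x_a$, for every $a$. Since $K_C$ has no base points, $\deg\cE=-d$. The local sections of $\cE^\vee$ are the $V^\vee$-valued meromorphic functions whose only poles are simple poles at the $y_a$, with residue a multiple of evaluation at $x_a$.

We restrict the family given by (A3) to $\{0\}\times T$. This gives a manifold $\cG\supset\Gamma$, a morphism $x:\cG\to C$ and a finite morphism $y:\cG\to\cD$. For $\omega\in V$ and $p\in D\setminus Y$ not a branch point, we put
\[
\tilde\eta(\omega)(p)=\sum_{y(z)=p}\tau(z)\,(x^*\omega)_z\ \in\ T_p^*\cD ,
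\]
where $T_z^*\cG$ is identified with $T_p^*\cD$ by means of $y$.

Near a branch point, extend $\tau$ holomorphically to a neighbourhood in $\cG$ of the finite fibre. Then $\tilde\eta(\omega)$ is the restriction to $D$ of the trace of a holomorphic form under a finite map of manifolds, so it is holomorphic (see \cite{Gr}). At $y_a$ it has at most a simple pole, and there is no pole if $\omega(x_a)=0$. Hence the $\cO_D$-linear extension of $\tilde\eta$ is a morphism $\cE\to\Omega_\cD|_D$.

Composing with $\Omega_\cD|_D\to K_D$, we get an unobstructed section $\eta$ of $\cE^\vee\otimes K_D$. It is nonzero, because $\eta(\omega)$ has a pole at $y_a$ whenever $\omega(x_a)\neq0$. Now we introduce
\[
\cF=(\cE^\vee)_{\geq h'},\qquad f=\rk\cF,\qquad \cL=\cF^\perp\subset\cE ,
\]
and we denote by $L\subset V\otimes\F$ the generic fibre of $\cL$.

\begin{theorem}\label{th-D}
It holds that
\begin{enumerate}
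\item $f\geq1$, $\rk\cL=g-f$ and $\deg\cL\geq fh'-d$;
\item $L$ contains no nonzero element of $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Theorem \ref{th-slope}, applied to $\eta$, gives $\cF\neq0$. Moreover, $\deg\cL=\deg\cF-d\geq fh'-d$.

(2) Suppose that $0\neq\omega\in V\cap L$. If a local section of $\cF$ has a pole at $y_a$, its residue annihilates $\omega$, so $\omega(x_a)=0$. This happens for at most $2g-2$ indices $a$. The subsheaf $\cF\cap(V^\vee\otimes\cO_D)$ has degree at most $0$ and colength at most $2g-2$ in $\cF$. Hence $\deg\cF\leq2g-2<h'$, a contradiction.
\end{proof}

The map $L\to(V\otimes\F)/L$ induced by $\partial$ is $\F$-linear. We denote its kernel and the dimension of its kernel by
\[
U=\{\omega\in L\mid\partial\omega\in L\},\qquad n=\dim_\F U .
\]

\begin{corollary}\label{cor-n}
If $f<g$, then $g-2f\leq n\leq g-f-1$. In particular, $n\leq g-2$.
\end{corollary}

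\begin{proof}
The lower bound follows by counting dimensions. Suppose that $U=L$, and take a basis of $L$ in reduced echelon form with respect to a basis of $V$. The derivatives of its vectors belong to $L$ and vanish in the pivot positions, so they are zero. Thus the basis lies in $V$, against Theorem \ref{th-D} (2).
\end{proof}

\section{Varying the curve $C$}\label{sec-C}

We now restrict the family given by (A3) to $S\times\{0\}$. This gives a new manifold $\cG\supset\Gamma$, a morphism $x:\cG\to\cC$ and a finite morphism $\cG\to D\times S$. We write $q$ for a point of $C$ and $p$ for a point of $D$.

\begin{center}{\sf First step: construction of the operators $u$ and $R$}\end{center}

Near $q$, the total space $\cC$ is the Kuranishi space of the pointed curve $(C,q)$. So we have
\[
T_q^*\cC=H^0(C,K_C^2(q)),
\]
holomorphically in $q$ (see \cite[Chapter XI]{ACG}). The subspace $T_0^*S$ corresponds to $H^0(K_C^2)$. Restriction to $T_qC$ corresponds to the residue $K_C^2(q)|_q=K_C|_q$.

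Let $z\in\Gamma$ be a point where $y$ is unramified. The submanifold of $\cG$ through $z$ on which the $D$-coordinate is constant is mapped by $x$ to a local section of $\cC\to S$ through $x(z)$. For $\omega\in V$, let
\[
\kappa_z(\omega)\in H^0\big(C,K_C^2(x(z))\big)
\]
be the unique covector that is conormal to this section and has residue $\omega(x(z))$. It depends holomorphically on $z$, and linearly on the value $\omega(x(z))$. We define
\[
u(\omega)(q,p)=\sum_{y(z)=p}\tau(z)\,\kappa_z(\omega)(q).
\]
Let $\overline\Gamma$ be the image of $\Gamma$ in $C\times D$.

\begin{lemma}\label{lem-u}
It holds that
\begin{enumerate}
\item $u(\omega)$ is a rational section of $\mathrm{pr}_C^*K_C^2$ on $C\times D$, regular outside $\overline\Gamma\cup(C\times Y)$.
\item Let $w$ be a local coordinate centred at $y_a$. There is a meromorphic quadratic differential $\kappa_a$ on $C$, independent of $\omega$, such that $u(\omega)-\omega(x_a)\kappa_a/w$ is holomorphic at every point $(q,y_a)\notin\overline\Gamma$.
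\item For $q$ outside a finite set, and for $\omega(q)=0$, the function $u(\omega)(q,\cdot)$ is regular on $D\setminus Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We first examine a branch point $p_0$ of $y$. Let $z_0$ lie over $p_0$, and extend $\omega$ to a holomorphic $1$-form $\hat\omega$ near $x(z_0)$ in $\cC$. For $z\neq z_0$ close to $z_0$ we have
\[
\kappa_z(\omega)=\hat\omega(x(z))-b(z),
\]
where $b(z)$ is the $T_0^*S$-component of $(x^*\hat\omega)_z\in T^*_{y(z)}D\oplus T_0^*S$. We sum over the points $z$ near $z_0$ with $y(z)=p$. The sum of the terms $\tau(z)b(z)$ is a component of the trace of a holomorphic form, so it is holomorphic in $p$. The sum of the terms $\tau(z)\hat\omega(x(z))(q)$ is the trace of a holomorphic function as long as $q$ stays away from $x(z_0)$.

Thus $u(\omega)$ is holomorphic outside $\overline\Gamma\cup(C\times Y)$. It has at most simple poles at the general points of these curves. By Hartogs' theorem it is meromorphic, and hence rational.

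(2) Only the branch through $z_a$ contributes a pole along $C\times\{y_a\}$. Its polar part is a constant multiple of $\kappa_{z_a}(\omega)/w$, and $\kappa_{z_a}(\omega)$ is $\omega(x_a)$ times a fixed quadratic differential.

(3) Take $q$ such that $y(x^{-1}(q))$ contains neither branch points of $y$ nor points of $Y$, and let $v$ be a local coordinate centred at $q$. By (1), only the terms with $x(z)$ near $q$ can have a pole on $D\setminus Y$. Such a term is a holomorphic multiple of $(\omega/dv)(x(z))$ divided by $v(x(z))$. It is regular if $\omega(q)=0$.
\end{proof}

We define $R(\omega)=\partial u(\omega)$ for $\omega\in V$, and we extend both $u$ and $R$ $\F$-linearly to $V\otimes\F$. With this convention,
\begin{equation}\label{eq-leibniz}
\partial\big(u(\omega)\big)=u(\partial\omega)+R(\omega)\qquad\text{for }\omega\in V\otimes\F .
\end{equation}
We regard the elements of $V\otimes\F$ as rational sections of $\mathrm{pr}_C^*K_C$. For $q\in C$, after trivializing $K_C$ at $q$, we write $\omega(q)$, $u(\omega)(q)$ and $R(\omega)(q)$ for the restrictions to $\{q\}\times D$. They are elements of $\F$.

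\begin{center}{\sf Second step: subspaces on which $R$ is a multiplication}\end{center}

\begin{lemma}\label{lem-eigen}
Let $U'\subset V\otimes\F$ be an $\F$-subspace. Suppose that there is a rational section $\theta$ of $\mathrm{pr}_C^*K_C$ with $R(\omega)=\theta\omega$ for all $\omega\in U'$. Then $\dim U'\leq g/2$.
\end{lemma}

\begin{proof}
We may assume that $\dim U'\geq2$. Let $\cU\subset V\otimes\cO_D$ be the subbundle with generic fibre $U'$, and let
\[
B=\{(q,p)\mid\text{all the forms in }\cU_p\text{ vanish at }q\}.
\]
This closed set contains no curve $C\times\{p\}$. We claim that it contains an irreducible curve that dominates $C$.

Suppose not. Then $B$ consists of finitely many points and at most $2g-2$ curves $\{q\}\times D$. Since $d>2g-2$, there is an index $a$ such that $\{x_a\}\times D\not\subset B$.

First we show that $\theta$ has no pole along $C\times\{y_a\}$. Since $\dim U'\geq2$, there is a nonzero $\omega\in U'$ with $\omega(x_a)=0$ in $\F$. Write $\omega=\sum_i c_i\omega_i$ in a basis of $V$, and rescale so that the $c_i\in\F$ are regular at $y_a$ and do not all vanish there. By Lemma \ref{lem-u} (2), at a general point of $C\times\{y_a\}$ the section $R(\omega)$ differs by a holomorphic term from
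\[
\Big(\sum_ic_i\,\omega_i(x_a)\Big)\kappa_a\,\partial(1/w)=0 .
\]
Since $\omega$ does not vanish identically on $C\times\{y_a\}$, the quotient $\theta=R(\omega)/\omega$ has no pole along it.

Now choose a small closed disc $\Delta$ centred at $x_a$. We may require that $\cU_p$ has no base point in $\Delta$ for all $p\neq y_a$ close to $y_a$. We may also require that $\gamma\times\{y_a\}$ meets neither $\overline\Gamma$ nor the polar divisor of $\theta$, where $\gamma$ is the boundary of $\Delta$.

Fix such a $p$ and a point $q\in\Delta$. Choose $\omega_0\in\cU_p\subset V$ with $\omega_0(q)\neq0$. Near $q$, the form $\theta(\cdot,p)$ is the value at $p$ of $\partial\big(u(\omega_0)/\omega_0\big)$. By definition of $u$, the only poles of the $1$-form $u(\omega_0)/\omega_0$ near $q$ are at points $x(z)$, and each $z$ contributes the residue $\tau(z)$. Differentiating a contour integral around $q$, we see that the residue of $\theta(\cdot,p)$ at $q$ is the sum of the values $(\partial\tau)(z)$ over the points $z$ with $(x(z),y(z))=(q,p)$. Here $\partial$ is lifted to $\Gamma$ through $y$. Therefore
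\[
\frac1{2\pi i}\int_\gamma\theta(\cdot,p)=\sum_{y(z)=p,\ x(z)\in\Delta}(\partial\tau)(z).
\]
As $p\to y_a$, the left side stays bounded. On the right side, the term of the branch through $z_a$ has a double pole and all other terms stay bounded. This contradiction proves the claim.

So $B$ contains an irreducible curve $B'$ that dominates both factors. For general $p$, its fibre $A_p$ is a reduced divisor on $C$ that moves with $p$. By (A2), the class $A$ of $A_p$ does not depend on $p$, so $h^0(A)\geq2$. Since $\cU_p\subset H^0(K_C-A_p)$, (A1) gives $\dim U'\leq h^1(A)\leq g/2$.
\end{proof}

\begin{center}{\sf Third step: choice of the points}\end{center}

Let $U$ be the subspace of dimension $n$ defined in Section \ref{sec-D}. For $Q=(q_1,\dots,q_s)\in C^s$ we put
\[
U_Q=\{\omega\in U\mid\omega(q_i)=R(\omega)(q_i)=0\text{ for }i=1,\dots,s\}.
\]
Its dimension takes a constant value $m_s$ on a dense open subset of $C^s$, and $m_0=n$. Note that a general point $q$ imposes exactly one condition $\omega(q)=0$ on any given nonzero subspace of $V\otimes\F$.

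\begin{theorem}\label{th-C}
There is $s\geq0$ such that $m_s=n-2s$ and one of the following holds:
\begin{enumerate}
\item $m_s\leq1$;
\item $m_s\geq2$ and $n-s\leq g/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $s$ be the largest integer with $m_s=n-2s$, and assume that $m_s\geq2$. By maximality, $m_{s+1}=m_s-1\geq1$. So, for general $Q\in C^s$ and general $q$, the functional $\omega\mapsto R(\omega)(q)$ on $U_Q$ is a multiple of $\omega\mapsto\omega(q)$. Hence $R(\omega)\omega'=R(\omega')\omega$ for all $\omega,\omega'\in U_Q$. That is, $R$ acts on $U_Q$ as multiplication by a rational section $\theta_Q$.

Let $Q$ and $Q'$ be obtained by deleting one point from a general $(s+1)$-tuple. Then $U_Q\cap U_{Q'}\neq0$, because $m_{s+1}\geq1$. So $\theta_Q=\theta_{Q'}$. Replacing the points one at a time, we conclude that $\theta_Q$ equals a fixed $\theta$ for general $Q$.

Let $U'=\{\omega\in U\mid R(\omega)=\theta\omega\}$. For general $Q$, the elements of $U'$ that vanish at $q_1,\dots,q_s$ include the nonzero space $U_Q$. Since general points impose independent conditions, $\dim U'\geq m_s+s=n-s$. Now apply Lemma \ref{lem-eigen}.
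\end{proof}

\section{Main theorem and example}\label{sec-main}

In this section we put the previous results together. We begin with the bound for functions on curves, and then deduce the result for surfaces.

\begin{theorem}\label{th-curve}
Let $C,D$ satisfy the general assumptions. Let $\Gamma$ be a curve dominating $C$ and $D$, and let $\tau$ be a rational function on $\Gamma$ of degree $d$ whose general fibre maps injectively to $C$ and to $D$. Then
\[
d\geq\Big(\gon(C)+\frac1{4g}\Big)\frac h2>\gon(C)\gon(D).
\]
\end{theorem}

\begin{proof}
We use the notation of Sections \ref{sec-D} and \ref{sec-C}, and we first prove that
\begin{equation}\label{eq-goal}
2d\geq kh'+\frac h{2g}.
\end{equation}
If $f=g$, then $2d\geq2gh'\geq(k+1)h'$ and \eqref{eq-goal} holds. So let $f<g$. Take $s$ as in Theorem \ref{th-C}, put $m=m_s=n-2s$, and let $Q\in C^s$ be general.

Let $\cN$ be the kernel of the evaluation map $\cL\to\cO_D^{\,s}$ at $q_1,\dots,q_s$. Its rank is $r=g-f-s$, which is positive by Corollary \ref{cor-n}. A subsheaf of $\cO_D^{\,s}$ has non-positive degree, so
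\[
\deg\cN\geq\deg\cL\geq fh'-d .
\]
The space $W=H^0(K_C-q_1-\dots-q_s)\oplus\C^s$ has dimension $g$. Consider the injective map
\[
\cN\to W\otimes\cO_D,\qquad\omega\mapsto\big(\omega,\ u(\omega)(q_1),\dots,u(\omega)(q_s)\big).
\]
It is regular outside $Y$ by Lemma \ref{lem-u} (3). It is regular at $Y$ by Lemma \ref{lem-u} (2), since $\cN\subset\cE$. Let $\cP$ be the saturation of its image. Then $\deg\cP\geq fh'-d$. By Theorem \ref{th-D} (2), $\cP$ contains no nonzero constant section.

Next we compute the kernel of the second fundamental form of $\cP$. Let $\omega$ be in the generic fibre of $\cN$. By \eqref{eq-leibniz}, the derivative of its image is
\[
\big(\partial\omega,\ u(\partial\omega)(q_1)+R(\omega)(q_1),\ \dots,\ u(\partial\omega)(q_s)+R(\omega)(q_s)\big).
\]
The form $\partial\omega$ vanishes at every $q_i$. So this vector belongs to the generic fibre of $\cP$ if and only if $\partial\omega\in L$ and $R(\omega)(q_i)=0$ for all $i$. The kernel is therefore $U_Q$, of dimension $m$.

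Corollary \ref{cor-degree} gives $2(d-fh')\geq(g-f-s-m)h'+mh/(2g)$. Since $s+m=n-s$, this reads
\begin{equation}\label{eq-count}
2d\geq\big(g+f-(n-s)\big)h'+\frac{mh}{2g}.
\end{equation}
Recall that $f\geq1$, $n\leq g-2$ and $k=g+1-\lfloor g/2\rfloor$. We distinguish three cases.

\smallskip
\noindent{\sf [Case 1]} Let $m\geq2$. Theorem \ref{th-C} gives $n-s\leq\lfloor g/2\rfloor$. So the coefficient of $h'$ in \eqref{eq-count} is at least $k$, and \eqref{eq-goal} follows.

\smallskip
\noindent{\sf [Case 2]} Let $m=1$. Then $n-s=(n+1)/2\leq\lfloor g/2\rfloor$, and we conclude in the same way.

\smallskip
\noindent{\sf [Case 3]} Let $m=0$. Then $n-s=n/2\leq\lfloor g/2\rfloor-1$. So $2d\geq(k+1)h'$, which implies \eqref{eq-goal}.

\smallskip
Since $k\leq g$, we have $kh'\geq kh-h/(4g)$. Thus \eqref{eq-goal} gives $2d\geq kh+h/(4g)$. Finally, $2k\gon(D)\leq kh+3k$, and $3k<h/(4g)$ because $h\geq16g^2$.
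\end{proof}

\begin{theorem}\label{th-main} {\sf (The product formula)}
There is an absolute constant $c$ with the following property. Let $g\geq2$ and $h\geq\exp(cg^4)$, and let $C,D$ be a very general pair of curves of genera $g,h$. Then
\[
\irr(C\times D)=\gon(C)\gon(D)=\left\lfloor\frac{g+3}{2}\right\rfloor\left\lfloor\frac{h+3}{2}\right\rfloor .
\]
Moreover, every dominant rational map $C\times D\dashrightarrow\PP^2$ of degree less than $\big(\gon(C)+\frac1{4g}\big)\frac h2$ factors through a rational map to $\PP^1\times D$ over $D$, or to $C\times\PP^1$ over $C$. In particular, this holds for every map of minimal degree.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-general}, the general assumptions hold. Let $\varphi$ be transversal, and let $\Gamma$ be the normalization of the strict transform of a general line under $\varphi$. It is irreducible by Bertini's theorem, and it dominates both factors. The restriction of $\varphi$ to $\Gamma$ has degree $\deg\varphi$ and satisfies the hypothesis of Theorem \ref{th-curve}. Hence
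\[
\deg\varphi\geq\Big(\gon(C)+\frac1{4g}\Big)\frac h2>\gon(C)\gon(D).
\]
The non-transversal maps are covered by Lemma \ref{lem-split}, and the product of two minimal pencils attains the bound.
\end{proof}

\begin{example}
We follow the proof for $g=5$, where $k=4$ and $h'=0.99\,h$. Consider a transversal map of degree $d$.
\begin{itemize}
\item If $f=5$, then $2d\geq10h'$.
\item If $2\leq f\leq4$, Corollary \ref{cor-n} gives $g+f-n\geq2f+1\geq5$. So \eqref{eq-count} yields $2d\geq5h'$.
\item If $f=1$, Corollary \ref{cor-n} gives $n=3$. Theorem \ref{th-C} excludes $s=0$, because $3>5/2$. So $s=m=1$, and \eqref{eq-count} yields $2d\geq4h'+h/10=4.06\,h$.
\end{itemize}
In the last case, the same computation with $s=0$ would give only $2d\geq3h'+3h/10$. This is less than $4h$, so the variation of $C$ is needed here.

In all cases $d\geq2.03\,h$, whereas the product of two minimal pencils has degree at most $2h+6$. We conclude that, for all large $h$,
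\[
\irr(C\times D)=\begin{cases}2h+4&\text{if $h$ is even,}\\ 2h+6&\text{if $h$ is odd.}\end{cases}
\]
\end{example}

\end{document}
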